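\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bs}{\mathbf{S}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\br}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\centerline{\Large\bf OPTIMAL STRONG APPROXIMATION AND HEIGHTS}
\smallskip
\centerline{\Large\bf OF RANDOM WALKS ON A SPIDER}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\newline
We prove the Koml\'os--Major--Tusn\'ady inequality for the random walk on a
spider and the Brownian spider, with constants that depend neither on the number
of legs nor on their probabilities. It lowers the almost sure approximation rate
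$(n\log\log n)^{1/4}(\log n)^{1/2}$ of Cs\'aki, Cs\"org\H o, F\"oldes and
R\'ev\'esz to $\log n$, which is best possible. For an increasing number of legs
we also find the limit law of the time needed to visit height $L$ on every leg
$k$ times, with no restriction on $L$ or $k$. This answers two questions of the
same authors.

\section{Introduction}

If the excursions of a reflected Brownian motion are sent in independent random
directions of the plane, the result is Walsh's Brownian motion (Walsh \cite{WAL},
Barlow, Pitman and Yor \cite{BPY}). With finitely many directions it is called the
Brownian spider, and with two it is the skew Brownian motion. Weak convergence of
the corresponding random walks goes back to Harrison and Shepp \cite{HS} for two
directions and to Hajri \cite{Ha} for the spider. Pavlyukevich and Pilipenko
\cite{PP} treat more general perturbed walks.

A strong approximation was given by Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz
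\cite{CCFR}, who extended it to local and occupation times in \cite{CCFR2}. They
use the Skorokhod embedding, for which their rate
$(n\log\log n)^{1/4}(\log n)^{1/2}$ is exact (Kiefer \cite{Ki}). To our knowledge
no better rate has been obtained, even for the skew random walk. For the ordinary
random walk, on the other hand, Koml\'os, Major and Tusn\'ady \cite{KMT} reached
the rate $\log n$. Our main purpose is to show that their theorem holds on every
spider.

We turn to the definitions. The spider $\SP(N)$ consists of the points
$$
v(r,j)=r\exp(2\pi ij/N),\qquad r\geq0,\quad j=1,\ldots,N,
$$
of the complex plane. The origin $\bo$ is its body, and $\{v(r,j):r>0\}$ is its
$j$-th leg. Distance is measured along the legs:
$$
d(v(r,j),v(s,j))=|r-s|,\qquad d(v(r,j),v(s,\ell))=r+s\quad (j\neq\ell).
$$
We write $|z|=d(z,\bo)$, and $\|f\|=\sup_t|f(t)|$ for a path $f$.

Fix probabilities $p_1,\ldots,p_N$ with sum $1$. To {\it label} a continuous
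nonnegative path starting from zero means to move each of its excursions,
independently, to leg $j$ with probability $p_j$. Let $S$ be a simple symmetric
random walk on the line and $B$ a standard Brownian motion. All lattice paths are
interpolated linearly. The spider walk $\bs(t)$ is the labelled version of
$|S(t)|$, and the Brownian spider $\bb(t)$ is the labelled version of $|B(t)|$.
At integer times we also write $\bs_n$. Note that
\begin{equation}\label{lip}
d(\bs(s),\bs(t))\leq|s-t|.
\end{equation}
Throughout, $C,K,\lambda$, with or without indices, are positive absolute
constants, and $Z$ is a standard normal variable.

In Section 2 we state the strong approximation, show that its rate is optimal, and
apply it to heights and occupation times. In Section 3 we construct the coupling
for excursions and for bridges, and in Section 4 we pass to the unconditioned
processes. Section 5, which is independent of the others, concerns the heights
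reached on all legs when $N\to\infty$.

\section{Strong approximations}

We first recall Theorem 2.2 of \cite{CCFR}.

\begin{thm}\label{old}
The processes $\bs$ and $\bb$ have a coupling for which
$$
d(\bs_n,\bb(n))=O\big((n\log\log n)^{1/4}(\log n)^{1/2}\big)\quad a.s.
$$
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
There are absolute constants $C,K,\lambda>0$ with the following property. For
every $N\geq1$ and all $p_1,\ldots,p_N$, the processes $\{\bs(t),\,t\geq0\}$ and
$\{\bb(t),\,t\geq0\}$ can be defined on one probability space so that, for all
$n\geq1$ and $x\geq0$,
\begin{equation}\label{kmt}
P\Big(\sup_{0\leq t\leq n}d(\bs(t),\bb(t))>C\log n+x\Big)\leq Ke^{-\lambda x}.
\end{equation}
In particular, as $n\to\infty$,
\begin{equation}\label{as}
\sup_{0\leq t\leq n}d(\bs(t),\bb(t))=O(\log n)\quad a.s.
\end{equation}
\end{thm}

The order $\log n$ cannot be lowered on any spider.

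\begin{thm}\label{lower}
For every $N\geq1$, all $p_1,\ldots,p_N$ and every coupling of $\bs$ and $\bb$,
$$
\liminf_{n\to\infty}\frac1{\log n}\max_{0\leq k\leq n}d(\bs_k,\bb(k))
\geq\frac14\quad a.s.
$$
\end{thm}

Theorem \ref{main} is not obtained by labelling the coupling of \cite{KMT}. Even
when $|S|$ and $|B|$ are close, one of them may touch zero between two long trips
while the other just misses it. The first process may then change legs and the
second may not. We therefore couple the zero sets first, so that every excursion
of the walk has its own Brownian partner. The two partners then receive the same
leg, and their shapes are coupled last.

Let $H(j,n)$ and $\mathbf H(j,n)$ be the greatest heights reached on leg $j$ up to
time $n$ by $\bs$ and $\bb$, respectively. Let $\Gamma(j,n)$ be the number of
$k\leq n$ for which $\bs_k$ is on leg $j$, and let $\mathbf\Gamma(j,n)$ be the time
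spent by $\bb$ on leg $j$ up to time $n$.

\begin{corollary}\label{cor}
In the coupling of Theorem \ref{main}, almost surely,
$$
\max_j|H(j,n)-\mathbf H(j,n)|=O(\log n),
$$
$$
\sum_j|\Gamma(j,n)-\mathbf\Gamma(j,n)|=O\big((n\log\log n)^{1/2}\log n\big).
$$
\end{corollary}

The second bound improves the rate $n^{3/4+\ep}$ of \cite[Theorem 3.1]{CCFR2}. It
is optimal up to the factor $\log n$, because in any coupling the sum is at least
the number of returns of $\bs$ to the body. We make no claim about the local times
studied in \cite{CCFR2}.

\pf{Proof of Theorem \ref{lower}} We use the classical argument of Erd\H os and
R\'enyi \cite{ER70}. Fix $0<\ep<1/2$, put $w=[\frac12\log n]$, and represent
$|\bb|$ as $|B|$. Let $\sigma_i$ be the sign of $B(iw)$, with $\sigma_0=1$. The
variables $\sigma_i(B((i+1)w)-B(iw))$, $0\leq i<[n/w]$, are independent
$N(0,w)$, and each exceeds $(1-\ep)\log n$ with probability
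$n^{-(1-\ep)^2+o(1)}$. For large $n$, the probability that none of them does so is
at most $\exp(-n^{\ep})$. By the Borel--Cantelli lemma, almost surely for all large
$n$ there is an $i<[n/w]$ with
$$
|\bb((i+1)w)|-|\bb(iw)|>(1-\ep)\log n.
$$
The corresponding increment of $|\bs|$ is at most $w$. Hence
$2\max_{k\leq n}d(\bs_k,\bb(k))\geq(\frac12-\ep)\log n$, and we let $\ep\to0$.
$\Box$

\pf{Proof of Corollary \ref{cor}} Denote the left side of (\ref{as}) by $D$. The
function equal to $|z|$ on leg $j$ and to $0$ elsewhere is $1$-Lipschitz, so
$|H(j,n)-\mathbf H(j,n)|\leq D$. If $1\le k\leq n$ and $|\bs_k|>D+1$, then $\bb$
stays on the leg of $\bs_k$ throughout $[k-1,k]$. The sum is thus at most
$2\#\{k\leq n:|\bs_k|\leq D+1\}$. By Kesten \cite{Ke}, the maximal local time of
$S$ up to time $n$ is $O((n\log\log n)^{1/2})$ a.s., and the second bound follows.
$\Box$

\section{Excursions and bridges}

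A {\it walk bridge}, a {\it Dyck path} and a {\it walk excursion} of length $2m$
are paths from $0$ to $0$ with $2m$ steps $\pm1$ which are, respectively,
unrestricted, nonnegative, and positive on $(0,2m)$. We write $b$ and $e$ for the
standard Brownian bridge and excursion on $[0,1]$, and recall that
\begin{equation}\label{tail}
P(\|b\|^2>x)\leq2e^{-2x}.
\end{equation}

The next lemma is Theorem 1.4 of Chatterjee \cite{Ch} in the case where the steps
sum to zero. See also Lawler and Trujillo Ferreras \cite{LT}.

\begin{lemma}\label{chat}
For every $m\geq1$, a uniform walk bridge $\beta$ of length $2m$ and $b$ can be
coupled so that
$$
E\exp\Big(\lambda_0\max_{0\leq k\leq2m}|\beta(k)-\sqrt{2m}\,b(k/2m)|\Big)
\leq(2m)^{C_0}.
$$
\end{lemma}

We transfer this to excursions by a Lipschitz map. For a continuous function $f$
on $[0,T]$ put
$$
\Psi f(t)=2\min\Big\{\max_{[0,t]}f,\ \max_{[t,T]}f\Big\}-f(t).
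$$
Then $\|\Psi f-\Psi g\|\leq3\|f-g\|$, and $\Psi$ commutes with changes of scale in
time and space. The map applies Pitman's transformation \cite{Pi} on both sides of
the maximum. For Brownian motion it is a composition of transformations of Bertoin
and Pitman \cite{BP}. We include a proof of what we need.

\begin{lemma}\label{psi}
If $\beta$ is a uniform walk bridge of length $2m$, then $\Psi\beta$ is a uniform
Dyck path of length $2m$. Moreover, $\Psi b$ is a standard Brownian excursion.
\end{lemma}

\noindent{\bf Proof.} Pitman's map $g(t)=2\max_{[0,t]}f-f(t)$ is a bijection from
the lattice paths on $[0,\theta]$ that start at $0$ and end at their maximum $h$
onto the nonnegative lattice paths from $0$ to $h$. Its inverse is
$f(t)=2\min_{[t,\theta]}g-g(t)$.

If a walk bridge $f$ attains its maximum at $\theta$, then $\Psi$ acts as this map
on $[0,\theta]$, and as this map in reversed time on $[\theta,2m]$. So
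$(f,\theta)\mapsto(\Psi f,\theta)$ is a bijection from walk bridges with a marked
time of maximum onto Dyck paths with a marked integer time. For $\theta\geq1$ we
have $f(\theta-1)=h-1$. Hence $\Psi f(\theta-1)=h-1$ if $\theta$ is the first time
of maximum, and $\Psi f(\theta-1)=h+1$ otherwise. Thus first times of maximum
correspond to $\theta=0$ and to the ends of the $m$ upward steps of the Dyck path.
Every Dyck path therefore has exactly $m+1$ preimages, which proves the first
statement.

After rescaling, uniform walk bridges converge weakly to $b$, and uniform Dyck
paths converge weakly to $e$ (Kaigh \cite{Ka}). The second statement follows from
the continuity of $\Psi$. $\Box$

\medskip
In particular, by (\ref{tail}),
\begin{equation}\label{tail2}
P(\|e\|^2>x)\leq2e^{-2x/9}.
\end{equation}

\begin{lemma}\label{exc}
For every $j\geq1$, a uniform walk excursion $\mathcal E$ of length $2j$ and $e$
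can be coupled so that, for $x\geq0$,
$$
P\Big(\sup_{0\leq s\leq1}|\mathcal E(2js)-\sqrt{2j}\,e(s)|>C_1\log j+x\Big)
\leq K_1e^{-\lambda_1x}.
$$
\end{lemma}

\noindent{\bf Proof.} Put $m=j-1$ and take $(\beta,b)$ from Lemma \ref{chat}. If
$m=0$, let $\beta$ be the trivial path. Let
$D'=\sup_s|\beta(2ms)-\sqrt{2m}\,b(s)|$. On each of the $2m$ unit intervals, the
process $\sqrt{2m}\,b(t/2m)$ differs from its chord by a standard Brownian bridge.
Lemma \ref{chat}, (\ref{tail}) and a union bound thus give
$P(D'>C'\log j+x)\leq K'e^{-\lambda'x}$.

Define $e=\Psi b$, $\mathcal E(0)=\mathcal E(2j)=0$, and
$\mathcal E(t)=1+\Psi\beta(t-1)$ for $1\leq t\leq2j-1$. By Lemma \ref{psi} these
paths have the required laws. Since $|2js-(1+2ms)|\leq1$ and
$\sqrt{2j}-\sqrt{2m}\leq\sqrt2$, we get
$$
|\mathcal E(2js)-\sqrt{2j}\,e(s)|\leq2+3D'+\sqrt2\,\|e\|,
$$
and (\ref{tail2}) completes the proof. $\Box$

\medskip
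We now return to the spider. Let $\bs^{(m)}$ be the spider walk on $[0,2m]$
conditioned on $\bs_{2m}=\bo$, and let $\br$ be the labelled version of $|b|$. The
{\it standardized piece} of a path $\ff$ over $[y,z]$ is
$s\mapsto(z-y)^{-1/2}\ff(y+s(z-y))$, $0\leq s\leq1$. Put
$$
u_a=P(S(2a)=0)=\binom{2a}{a}4^{-a}.
$$
We shall use the identities $\sum_{i<a}u_i=2au_a$ and $\sum_{i=0}^ru_iu_{r-i}=1$,
the fact that $\sqrt a\,u_a$ increases, and Wallis' inequalities
\begin{equation}\label{wallis}
(\pi(a+1/2))^{-1/2}\leq u_a\leq(\pi a)^{-1/2}.
\end{equation}

Both bridges will be cut at the excursion that covers a uniform time. The
resulting decompositions are known. For the Brownian one, and for recursive
decompositions based on it, see Aldous and Pitman \cite{AP,AP2}.

\begin{lemma}\label{dec}
{\rm (i)} Let $m\geq1$, and let $[2A_1,2m-2A_3]$ be the excursion interval of
$\bs^{(m)}$ that covers an independent uniform point of $[0,2m]$. Denote its length
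by $2(A_2+1)$. Then, for nonnegative integers with $a_1+a_2+a_3=m-1$,
\begin{equation}\label{dm}
P(A_1=a_1,A_2=a_2,A_3=a_3)=\frac{u_{a_1}u_{a_2}u_{a_3}}{2mu_m}.
\end{equation}
Given $(A_1,A_2,A_3)$, the three parts of the path are independent. They are a copy
of $\bs^{(A_1)}$, a labelled uniform walk excursion of length $2(A_2+1)$, and a
copy of $\bs^{(A_3)}$.

{\rm (ii)} Let $[\Delta_1,1-\Delta_3]$ be the excursion interval of $\br$ that
covers an independent uniform point of $[0,1]$, and let $\Delta_2$ be its length.
Then $(\Delta_1,\Delta_2,\Delta_3)$ has the Dirichlet $(\frac12,\frac12,\frac12)$
law. The three standardized pieces are independent of this vector and of each
other. They are a copy of $\br$, a labelled copy of $e$, and a copy of $\br$.
\end{lemma}

\noindent{\bf Proof.} The first return of $S$ to zero occurs at time $2j$ with
probability $u_{j-1}/(2j)$. By the Markov property, the probability in (\ref{dm})
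equals
$$
\frac1{u_m}\cdot u_{a_1}\cdot\frac{u_{a_2}}{2(a_2+1)}\cdot u_{a_3}
\cdot\frac{a_2+1}{m},
$$
and the three parts have the stated conditional law.

For (ii), recall the decomposition of $|b|$ at the last zero $y$ before, and the
first zero $z$ after, a fixed time $t$. The pair $(y,z)$ has density
$(2\pi)^{-1}y^{-1/2}(z-y)^{-3/2}(1-z)^{-1/2}$ on $0<y<t<z<1$. Given this pair, the
standardized pieces are independent copies of $|b|$, $e$ and $|b|$. Integration in
$t$ multiplies the density by $z-y$, which gives the Dirichlet density. Labels of
different pieces are independent. $\Box$

\medskip
The key point is that the two cuts can be coupled with a {\it bounded} error.

\begin{lemma}\label{split}
For every $m\geq1$, the vectors $(A_1,A_2,A_3)$ and
$(\Delta_1,\Delta_2,\Delta_3)$ can be coupled so that
$$
|A_1-m\Delta_1|\leq1,\qquad|A_3-m\Delta_3|\leq3.
$$
\end{lemma}

\noindent{\bf Proof.} Let $U$ be uniform on $(0,1)$, and let $V$ be independent of
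$U$ with the arcsine density $\pi^{-1}(v(1-v))^{-1/2}$. We may take $\Delta_1=U^2$
and $\Delta_3=(1-\Delta_1)V$.

By (\ref{dm}), $F(a):=P(A_1<a)=au_a/(mu_m)$ for $0\leq a\leq m$. The monotonicity
of $\sqrt a\,u_a$ and (\ref{wallis}) give
$$
\frac{a-1/2}{m}\leq F(a)^2\leq\frac am.
$$
Define $A_1=a$ when $F(a)\leq U<F(a+1)$. Then
\begin{equation}\label{first}
A_1-1/2\leq m\Delta_1<A_1+1,
\end{equation}
which is the first bound.

Condition on $U$ and put $r=m-1-A_1$. We have to define $A_3$ from $V$ so that it
has the law $u_iu_{r-i}$, $0\leq i\leq r$. We claim that this can be done with
\begin{equation}\label{arc}
|A_3-rV|\leq3/2.
\end{equation}
This is trivial for $r=0$, so let $r\geq1$. Let $\varphi$ be the even density on
$|z|<(r+1)/2$ that equals $u_iu_{r-i}$ on the unit interval centered at $y=i-r/2$.
Let $h_s(z)=\pi^{-1}(s^2/4-z^2)^{-1/2}$, $|z|<s/2$, be the density of $s(V-1/2)$.
For $|z-y|\leq1/2$, (\ref{wallis}) gives
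$$
h_{r+1}(y)\leq\varphi(z)\leq h_r(y),
$$
where $h_r(\pm r/2)=\infty$. Since $z^2-y^2\leq|y|+1/4\leq(2r+1)/4$, we have
$h_{r+2}(z)\leq h_{r+1}(y)$. If $|z|<(r-1)/2$, then
$y^2-z^2\leq|z|+1/4\leq(2r-1)/4$, so that $h_r(y)\leq h_{r-1}(z)$. Thus
$\varphi\geq h_{r+2}$ on the support of $\varphi$, and $\varphi\leq h_{r-1}$ on the
support of $h_{r-1}$. Integrating outwards from zero, we obtain for all $z>0$
$$
P\big((r+2)|V-1/2|\leq z\big)\leq\int_{-z}^z\varphi
\leq P\big((r-1)|V-1/2|\leq z\big).
$$
Let $V^*$ be the increasing function of $V$ that has density $\varphi$. By symmetry
and the last display, $V^*$ lies between $(r-1)(V-1/2)$ and $(r+2)(V-1/2)$. Hence
$|V^*-r(V-1/2)|\leq1$. The integer $A_3$ nearest to $V^*+r/2$ has the required law
and satisfies (\ref{arc}).

Finally, $|r-m(1-\Delta_1)|\leq3/2$ by (\ref{first}). Together with (\ref{arc})
this gives $|A_3-m\Delta_3|\leq3$. $\Box$

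\medskip
The effect of moving the ends of an interval is described next.

\begin{lemma}\label{move}
Let $\mathbf F:[0,2m]\to\SP(N)$ be $1$-Lipschitz and let $\ff:[0,1]\to\SP(N)$ be
continuous. For $0\leq y\leq z\leq m$ put
$$
D[y,z]=\sup_{0\leq s\leq1}d\Big(\mathbf F(2y+2s(z-y)),\sqrt{2(z-y)}\,\ff(s)\Big).
$$
If $|y-y'|\leq\delta$ and $|z-z'|\leq\delta$, then
$D[y,z]\leq D[y',z']+3\delta+\|\ff\|^2$.
\end{lemma}

\noindent{\bf Proof.} The argument of $\mathbf F$ changes by at most $2\delta$, and
the factor in front of $\ff$ by at most $2\sqrt\delta$. Now use
$2\sqrt\delta\,\|\ff\|\leq\delta+\|\ff\|^2$. $\Box$

\medskip
We define couplings $Q_m$ of $\bs^{(m)}$ and $\br$ by induction. Under $Q_0$ the
walk is the trivial path and $\br$ has its usual law. For $m\geq1$, sample
$(A_1,A_2,A_3)$ and $(\Delta_1,\Delta_2,\Delta_3)$ as in Lemma \ref{split}. Given
these, sample independently
\begin{itemize}
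\item a pair of paths with law $Q_{A_1}$;
\item a pair $(\mathcal E,e)$ from Lemma \ref{exc} with $j=A_2+1$, both placed on
one leg, chosen independently according to $p_1,\ldots,p_N$;
\item a pair of paths with law $Q_{A_3}$.
\end{itemize}
Concatenate the three lattice paths. Concatenate also the three Brownian paths,
after Brownian scaling to the durations $\Delta_1,\Delta_2,\Delta_3$. The
conditional law of the lattice paths depends only on $(A_1,A_2,A_3)$. The
conditional law of the three standardized Brownian paths depends on neither
vector. By Lemma \ref{dec} and induction, $Q_m$ is therefore a coupling of
$\bs^{(m)}$ and $\br$. Put
$$
D_m=\sup_{0\leq s\leq1}d\big(\bs^{(m)}(2ms),\sqrt{2m}\,\br(s)\big),
$$
so that $D_0=0$.

\begin{thm}\label{bridge}
Under $Q_m$, for all $m\geq1$ and $x\geq0$,
$$
P(D_m>C_2\log m+x)\leq K_2e^{-\lambda_2x}.
$$
\end{thm}

\noindent{\bf Proof.} Unfolding the recursion gives a finite binary tree. Measure
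time in units of two steps. Each node carries a lattice interval $[y',z']$ and a
Brownian interval $[y,z]$, both equal to $[0,m]$ at the root. A node with
$a=z'-y'=0$ is a leaf. A node with $a\geq1$ is cut by Lemma \ref{split}, applied
with $a$ in place of $m$, into a left child, an excursion and a right child.

As in the dyadic scheme of \cite{KMT}, the error at a new point is an average of
earlier errors plus a new term. Indeed, for the first cut point,
$$
(y'+A_1)-(y+\Delta_1(z-y))=(1-\Delta_1)(y'-y)+\Delta_1(z'-z)+(A_1-a\Delta_1),
$$
and there is a symmetric identity for the second, with $A_3$ and $\Delta_3$. By
Lemma \ref{split} and induction, corresponding endpoints at depth $h$ differ by at
most $3h$. So if $G$ is the height of the tree, all corresponding endpoints differ
by at most $3G$.

The law (\ref{dm}) is symmetric, so a cut of a node of length $a$ has
$E(A_1+A_3)=\frac23(a-1)$. The total lattice length of the nodes at depth $h$ thus
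has expectation at most $m(2/3)^h$. This length is an integer, and it is positive
if $G>h$. Consequently
\begin{equation}\label{depth}
P(G>h)\leq m(2/3)^h,\qquad h=0,1,\ldots
\end{equation}

The Brownian interval $[0,m]$ is covered by the intervals of at most $m$ excursions
and at most $m+1$ leaves. Call these the pieces. For a piece $\pi$, let $\ff_\pi$
be its standardized Brownian path. Let $D_\pi$ be the supremum in Lemma \ref{exc}
if $\pi$ is an excursion, and $D_\pi=0$ if it is a leaf. Paired excursions lie on
the same leg, so $D_\pi$ is the quantity $D[y',z']$ of Lemma \ref{move} for
$\mathbf F=\bs^{(m)}$ and $\ff=\ff_\pi$. That lemma, with (\ref{lip}) and
$\delta=3G$, gives
$$
D_m\leq9G+\max_\pi\big(D_\pi+\|\ff_\pi\|^2\big).
$$
Given all the cutting variables, each piece has the law prescribed in the
construction. Hence Lemma \ref{exc}, (\ref{tail}) and (\ref{tail2}) yield
$$
P\Big(\max_\pi\big(D_\pi+\|\ff_\pi\|^2\big)>C_1\log m+2x\Big)
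\leq3m\big(K_1e^{-\lambda_1x}+2e^{-2x/9}\big).
$$
The factors $m$ here and in (\ref{depth}) disappear when $x$ and $h$ are increased
by a constant multiple of $\log m$. This proves the theorem. $\Box$

\section{From bridges to the spider walk}

Under $Q_M$ put $\bb^{(M)}(t)=\sqrt{2M}\,\br(t/2M)$, and let both $\bs^{(M)}$ and
$\bb^{(M)}$ stay at $\bo$ after time $2M$. We show that the error up to time $n$ is
of order $\log n$, however large $M$ is.

\begin{lemma}\label{local}
For all $n\geq1$, $x\geq0$ and $M>ne^x$,
$$
P\Big(\sup_{0\leq t\leq n}d(\bs^{(M)}(t),\bb^{(M)}(t))>C_2\log n+(C_2+5)(x+1)\Big)
\leq K_3e^{-\lambda_3x}.
$$
\end{lemma}

\noindent{\bf Proof.} Follow the leftmost branch of the tree. Its node at depth $i$
carries a lattice interval $[0,a_i]$ and a Brownian interval $[0,\alpha_i]$, where
$a_0=\alpha_0=M$. Once $a_i=0$, we go on cutting the Brownian piece as in Lemma
\ref{dec}(ii) and put $a_{i+1}=0$. Then
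$$
\alpha_{i+1}=\alpha_iW_{i+1},\qquad|a_{i+1}-a_iW_{i+1}|\leq1,
$$
where the $W_i$ are independent and distributed as the square of a uniform
variable. By induction,
\begin{equation}\label{perp}
|a_i-\alpha_i|\leq\sum_{l=1}^i\frac{\alpha_i}{\alpha_l}.
\end{equation}
Let $\br_i$ be the standardized piece of $\bb^{(M)}$ over $[0,2\alpha_i]$. Given
$(a_l,W_l)_{l\leq i}$, the restriction of $\bs^{(M)}$ to $[0,2a_i]$ and $\br_i$
have joint law $Q_{a_i}$.

Put $R=ne^x$ and $I=\min\{i:\alpha_i\leq R\}$. Since $I$ is a stopping time, the
last statement holds at $i=I$ too. The variables $-\log W_i$ are exponential with
mean $2$, so the points $\log(M/\alpha_i)$, $i\geq1$, form a Poisson process of
rate $1/2$. In particular,
\begin{equation}\label{over}
P(\alpha_I<n)=e^{-x/2}.
\end{equation}
By (\ref{perp}), $\delta:=|a_I-\alpha_I|\leq1+\Sigma$, where
$\Sigma=\sum_{1\leq l<I}R/\alpha_l$. The points $\log(\alpha_l/R)$, $1\leq l<I$,
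form a Poisson process of rate $1/2$ on $(0,\log(M/R))$. Therefore
$$
Ee^{\Sigma}\leq\exp\Big(\frac12\int_0^\infty(e^{e^{-s}}-1)\,ds\Big)
\leq\exp\Big(\frac{e-1}2\Big)<e,
$$
and
\begin{equation}\label{delta}
P(\delta>x+1)\leq e^{1-x}.
\end{equation}

Let $D^*=\sup_sd(\bs^{(M)}(2a_Is),\sqrt{2a_I}\,\br_I(s))$. If $\delta\leq x+1$,
then $a_I\leq R+x+1\leq2R$. Theorem \ref{bridge} and (\ref{tail}), applied
conditionally, give
\begin{equation}\label{rest}
P\big(\delta\leq x+1,\ D^*+\|\br_I\|^2>C_2\log(2R)+2x\big)
\leq K_2e^{-\lambda_2x}+2e^{-2x}.
\end{equation}
Outside the events in (\ref{over}), (\ref{delta}) and (\ref{rest}) we have
$[0,n]\subset[0,2\alpha_I]$, and Lemma \ref{move} shows that
$$
\sup_{0\leq t\leq2\alpha_I}d(\bs^{(M)}(t),\bb^{(M)}(t))
\leq D^*+3\delta+\|\br_I\|^2\leq C_2\log(2R)+5x+3.
$$
The right side is at most $C_2\log n+(C_2+5)(x+1)$. $\Box$

\pf{Proof of Theorem \ref{main}} Fix an integer $T$ and let $2M>T$. On $[0,T]$, the
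laws of $\bs^{(M)}$ and $\bb^{(M)}$ have the densities
$$
\frac{P(S(2M-T)=r)}{u_M}\bigg|_{r=|\bs_T|}\qquad\mbox{and}\qquad
\Big(1-\frac T{2M}\Big)^{-1/2}\exp\Big(-\frac{|\bb(T)|^2}{2(2M-T)}\Big)
$$
with respect to the laws of $\bs$ and $\bb$. Both densities tend to $1$ as
$M\to\infty$. By Scheff\'e's lemma, $\bs^{(M)}$ and $\bb^{(M)}$ converge in law to
$\bs$ and $\bb$ in the space $C([0,\infty),\SP(N))$ with locally uniform
convergence.

The joint laws of $(\bs^{(M)},\bb^{(M)})$ are therefore tight. Choose one
subsequential weak limit. It is a coupling of $\bs$ and $\bb$. For any $n$ and $x$,
the event in Lemma \ref{local} is open, so the bound of that lemma holds for the
limit by the portmanteau theorem. After a change of constants this is (\ref{kmt}).
Taking $x=(2/\lambda)\log n$ and applying the Borel--Cantelli lemma, we get
(\ref{as}). $\Box$

\pf{Remark} Theorem \ref{main} holds, with the same constants, for Walsh's Brownian
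motion with an arbitrary law of directions and the walk labelled by that law. The
construction never uses the law of the labels. In the last step one works with
locally uniform Euclidean convergence of planar paths. The distance $d$ along rays
is lower semicontinuous on $\mathbb R^2\times\mathbb R^2$, so the event in Lemma
\ref{local} is still open.

\section{Increasing number of legs}

From now on $p_j=1/N$ for all $j$. Let $A(n,L,k)$ be the event that each of the
vertices $v(L,1),\ldots,v(L,N)$ is visited at least $k$ times during the first $n$
steps. Extending the case $L=k=1$ of R\'ev\'esz \cite[p.~374]{R13}, Theorems 5.2
and 5.5 of \cite{CCFR} state the following.

\begin{thm}\label{oldlegs}
If $L\leq N/\log N$ and $k$ is fixed, then for every $c>0$
\begin{equation}\label{legs0}
\lim_{N\to\infty}P\big(A([(cLN\log N)^2],L,k)\big)=P(|Z|>1/c).
\end{equation}
\end{thm}

Questions 1 and 2 of \cite{CCFR} ask, for general $L$, how many steps make this
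probability tend to a prescribed value. For the Brownian spider, the time needed to
reach a given height on all legs was studied by Paul and Molchanov \cite{PM}. We
allow both $L$ and $k$ to depend on $N$ in any way. Put $\mu=\log N$, $q=1/(2L)$,
and
$$
h(\theta)=(k-1)\log\Big(1+\frac{q\theta}{1-\theta}\Big),\qquad
t^*=t^*(N,L,k)=\inf_{0<\theta<1}\frac{\mu+h(\theta)}{\theta}.
$$
For $k=1$ we have $t^*=\log N$.

\begin{thm}\label{legs}
For arbitrary sequences of positive integers $L=L(N)$ and $k=k(N)$,
$$
\lim_{N\to\infty}\ \sup_{c>0}\Big|P\big(A([(cLNt^*)^2],L,k)\big)-P(|Z|>1/c)\Big|=0.
$$
\end{thm}

This answers both questions. If $0<p<1$ and $P(|Z|>z_p)=p$, the required number of
steps is $(LNt^*/z_p)^2$. The values $p=0$ and $p=1$ correspond to $c\to0$ and
$c\to\infty$. The theorem also gives the exact range of validity of (\ref{legs0}).

\begin{corollary}\label{range}
Relation (\ref{legs0}) holds if and only if $k=o(L\log N)$. In particular, for
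fixed $k$ it holds for every sequence $L$.
\end{corollary}

We need a coupon collector estimate that is uniform in $L$ and $k$. The classical
case of a fixed number of sets is due to Erd\H os and R\'enyi \cite{ER61}.

\begin{lemma}\label{coupon}
Let $Y$ be binomial with parameters $k-1$ and $q$, and let $X$ be the time of the
$(Y+1)$-st point of an independent Poisson process of rate $1$. If
$X_1,\ldots,X_N$ are independent copies of $X$, then $\max_jX_j/t^*\to1$ in
probability as $N\to\infty$.
\end{lemma}

\noindent{\bf Proof.} Put $\Lambda(t)=-\log P(X>t)$. We have
$$
P(X>t)=e^{-t}\sum_{i=0}^{k-1}P(Y\geq i)\frac{t^i}{i!},\qquad
\Lambda'(t)=\frac{\sum_ir_iP(Y\geq i)t^i/i!}{\sum_iP(Y\geq i)t^i/i!},
$$
where $r_i=P(Y=i)/P(Y\geq i)\leq1$. The binomial law is log-concave, so $r_i$ is
nondecreasing in $i$. Now $t\Lambda''(t)$ is the covariance of $r_i$ and $i$ under
the weights in the last fraction, and is thus nonnegative. So $\Lambda$ is convex,
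$\Lambda(0)=0$, and $0<\Lambda'\leq1$ on $(0,\infty)$.

Define $t_N$ by $\Lambda(t_N)=\mu$. For $0<\ep<1$, convexity gives
$$
NP(X>(1+\ep)t_N)\leq N^{-\ep},\qquad NP(X>(1-\ep)t_N)\geq N^{\ep}.
$$
Hence $\max_jX_j/t_N\to1$ in probability, and it remains to show that
$t_N\sim t^*$.

Let $0<\theta<1$ and $z=1/(1-\theta)$. Then $Ez^Y=e^{h(\theta)}$ and
$Ee^{\theta X}=z\,e^{h(\theta)}$. If $\Pi$ is a Poisson variable with mean $t_N$,
independent of $Y$, then
$$
e^{-\mu}=P(\Pi\leq Y)\leq Ez^{Y-\Pi}=e^{h(\theta)-\theta t_N}.
$$
Thus $t_N\leq t^*$.

For the converse put $\gamma=\Lambda'(t_N)$ and $s=t_N-\mu/\gamma$. By convexity,
$\mu/\gamma\leq t_N$ and $P(X>t)\leq e^{-\gamma(t-s)}$ for $t\geq0$. So $X$ is
stochastically smaller than $s$ plus an exponential variable with rate $\gamma$.
For $N\geq3$ take $\theta=(1-1/\mu)\gamma\in(0,1)$. Then
$e^{h(\theta)}\leq Ee^{\theta X}\leq\mu e^{\theta s}$, and
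$$
t^*\leq s+\frac{\mu+\log\mu}{\theta}
=t_N+\frac\mu\gamma\Big(\frac{\mu+\log\mu}{\mu-1}-1\Big)
\leq t_N\,\frac{\mu+\log\mu}{\mu-1}.
$$
This proves the lemma. $\Box$

\pf{Proof of Theorem \ref{legs}} Attach the successive excursions of $\bs$ to the
successive points of an independent Poisson process $\Pi(t)$ of rate $NL$. An
excursion reaches at most one of the vertices $v(L,j)$, and it reaches each with
probability $1/(NL)$. The excursions reaching these $N$ vertices therefore form
independent marked Poisson processes of rate $1$.

After a visit to $v(L,j)$, the walk reaches the body before the next such visit
with probability $q$, independently of the past. So the number of excursions to
$v(L,j)$ that are needed for $k$ visits has the law of $Y+1$. It follows that the
Poisson times $X_j$ of the excursions containing the $k$-th visits are independent
copies of $X$.

Let $T$ be the first $n$ for which $A(n,L,k)$ occurs. It falls in the excursion
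numbered $J=\Pi(\max_jX_j)$. Put $\ell=NLt^*$, which tends to infinity. By Lemma
\ref{coupon} and the law of large numbers for $\Pi$, we have $J/\ell\to1$ in
probability. If $\rho_i$ is the time of the $i$-th return to the body, then
$\rho_{J-1}<T\leq\rho_J$. Hence, for every $0<\ep<1$,
$$
P\big(\rho_{[(1-\ep)\ell]}\leq T\leq\rho_{[(1+\ep)\ell]}\big)\to1.
$$
The $\rho_i$ are the return times of $S$ to zero, and it is classical that
$\rho_i/i^2\to Z^{-2}$ in law. Letting $\ep\to0$, we see that $T/\ell^2\to Z^{-2}$
in law. The limit distribution function is continuous, so the convergence of the
distribution functions is uniform. $\Box$

\pf{Proof of Corollary \ref{range}} Put $\nu=(k-1)/(2L)$. From
$$
e^{q\theta}\leq1+q(e^\theta-1)\leq1+\frac{q\theta}{1-\theta}
\leq e^{q\theta/(1-\theta)}
$$
we get $\nu\theta\leq h(\theta)\leq\nu\theta/(1-\theta)$, and hence
$$
\mu+\nu\leq t^*\leq(\sqrt\mu+\sqrt\nu)^2.
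$$
So $t^*\sim\log N$ exactly when $\nu=o(\log N)$, that is, when $k=o(L\log N)$. By
Theorem \ref{legs}, relation (\ref{legs0}) is equivalent to $t^*\sim\log N$.
$\Box$

\end{document}
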